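\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=22cm, width=16.5cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Circular quivers at strong coupling]{On the strong coupling limit of circular quiver matrix models}
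\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strong coupling limit of the $\mathcal N=2$ circular quiver matrix model for any number of nodes
and any ratios of the couplings. The normalized planar Wilson loops tend to elementary trigonometric expressions,
which solves a problem of Ouyang. In every higher genus the limit is given by an explicit cohomological field theory,
which we identify in terms of Hurwitz--Hodge integrals.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

In this paper, we compute genus by genus the strong coupling asymptotics of the Wilson loops and free energies of
circular quiver gauge theories, and we express the answer by integrals over moduli spaces of curves.

Fix $L\geq2$ and couplings $\lambda_j>0$, $j\in\ZZ/L\ZZ$. By Pestun's localization~\cite{Pe}, the zero-instanton partition
function on~$S^4$ of the $\mathcal N=2$ superconformal $SU(N)^L$ circular quiver is
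\beq\label{Z}
Z=\int\prod_{j}\Biggl[\delta\Bigl(\sum_r x_{j,r}\Bigr)\prod_{r<s}(x_{j,r}-x_{j,s})^2
\prod_{r,s}\frac{\mathsf H(x_{j,r}-x_{j,s})}{\mathsf H(x_{j,r}-x_{j+1,s})}
\prod_r e^{-2Nx_{j,r}^2/\lambda_j}\,dx_{j,r}\Biggr],
\eeq
where $1\leq r,s\leq N$ and $\mathsf H(x)=\prod_{n\geq1}\bigl(1+\frac{x^2}{4\pi^2n^2}\bigr)^n e^{-x^2/(4\pi^2n)}$.
The {\it free energy} and the {\it Wilson loop at the $j$th node} have the genus expansions
\beq\label{genus}
\log Z=\sum_{g\geq0}N^{2-2g}F_g\,,\qquad
\Bigl\langle\frac1N\sum_r e^{x_{j,r}}\Bigr\rangle=\sum_{g\geq0}N^{-2g}\,W_{j,g}\,.
\eeq
As is usual for this model, \eqref{genus} denotes the formal expansion around the equilibrium measure. Its coefficients are
defined in Section~\ref{s2}. Our results concern these coefficients, and we do not estimate remainders in~$1/N$. Write
\[
\lambda_j=\frac{\lambda}{L\,\nu_j}\,,\qquad \nu_j>0\,,\quad \nu_1+\dots+\nu_L=1\,.
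\]
The {\it strong coupling limit} is $\lambda\to\infty$ with $\nu$ fixed. In the dual string theory on $AdS_5\times S^5/\ZZ_L$,
the string tension is $\sqrt\lambda/2\pi$ and $\nu$ is the $B$-field. The point $\nu_1=\dots=\nu_L$ is called the {\it orbifold point}.

Rey and Suyama~\cite{RS} found that $W_{j,0}$ has the same exponential growth as the $\mathcal N=4$ value
\[
W_*:=\sqrt{2/\pi}\;\lambda^{-3/4}\,e^{\sqrt\lambda}\,.
\]
The $B$-field first appears in the limit of $W_{j,0}/W_*$. Zarembo~\cite{Za} computed this limit for $L=2$ by a $2\times2$
Wiener--Hopf factorization; see~\cite{All} for recent refinements of the two-node case. For $L\geq3$, Ouyang~\cite{Ou}
reduced the question to an $L\times L$ factorization problem and solved it for hierarchical and for nearly equal couplings.
He then made a conjecture for arbitrary couplings and asked for a rigorous derivation.
The non-planar asymptotics known to us concern the orbifold point. For $L=2$, Beccaria, Korchemsky and Tseytlin~\cite{BKT} argued that the
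leading terms form a series in $\lambda^{3/2}/N^2$ with rational coefficients, and computed them for $F_g$ with $g\leq6$ and
for $W_{j,g}$ with $g\leq2$. For general~$L$, Beccaria and Korchemsky~\cite{BK} treated $F_1$, $F_2$ and $W_{j,1}$.

Put $\theta_k=\pi(\nu_1+\dots+\nu_k)$, extended by $\theta_{k+L}=\theta_k+\pi$, and let
\[
P(\phi):=\prod_{k=1}^L4\sin^2(\phi-\theta_k)\,.
\]
Denote by $\phi_j$ the unique critical point of $P$ in $(\theta_{j-1},\theta_j)$, and set
\[
u_j:=\log\frac4{P(\phi_j)}\,,\qquad \gamma_j:=L\,\Bigl(\sum_{k=1}^L\frac1{\sin^2(\phi_j-\theta_k)}\Bigr)^{-1/2}.
\]
All estimates below are uniform for $\nu$ in compact subsets of the open simplex.
Our first theorem answers the planar question.

\begin{theorem}\label{planar}
For large $\lambda$ the equilibrium measure of~\eqref{Z} exists, is unique and is regular. Its $j$th component has support
$[-b_j,b_j]$ with $b_j=\sqrt\lambda+u_j+O(\lambda^{-1/4})$. Moreover, $W_{j,0}=W_*\bigl(w_j+O(\lambda^{-1/4})\bigr)$, where
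\beq\label{wj}
w_j=2L\int_{\RR}\frac{ds}{P(\phi_j+is)}
=\frac{L}{4^{L-1}}\sum_{k=j}^{j+L-1}\frac{1-2\,\theta_k\sum_{l\neq k}\cot(\theta_k-\theta_l)}{\prod_{l\neq k}\sin^2(\theta_k-\theta_l)}\,.
\eeq
Here $l$ also runs over $j,\dots,j+L-1$.
\end{theorem}

\noindent The proof occupies Section~\ref{s4}. In Appendix~\ref{app} we match~\eqref{wj} with Zarembo's formula and with special cases
found or conjectured by Ouyang. We have not compared it term by term with his general expression~\cite[(5.1)]{Ou}.

To state the result in higher genus, define for $\re z>0$ the column vector $m(z)$ with entries
\beq\label{m}
m_j(z):=\frac{2L\,\Gamma(2z)}{\Gamma(z)^2}\int_\RR P(\phi_j+is)^{-z}\,ds\,,
\eeq
where $\log P$ is real at $s=0$. Thus $w_j=m_j(1)$. Let $U={\rm diag}(u_1,\dots,u_L)$ and $\p_k=\p/\p\theta_k$, and let $M^\circ(z)$ be the
matrix with columns $m,\ z^{-1}\p_1m,\dots,z^{-1}\p_{L-1}m$. We will show that $e^{-zU}M^\circ(z)$ has an invertible
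limit $M^\circ_\infty$ as $z\to+\infty$, and that
\beq\label{R}
M(z):=M^\circ(z)\,(M^\circ_\infty)^{-1}\;\sim\;e^{zU}R(1/z)^\top
\eeq
for a power series $R(\psi)=1+O(\psi)$ with $R(\psi)R(-\psi)^\top=1$. Equip $\CC^L$ with the bilinear form for which the standard
basis $\mathbf e_j$ is orthonormal. Let $\Omega^\nu$ be the cohomological field theory (CohFT) obtained by Givental's action of~$R$ on the
topological field theory with idempotents $\gamma_j\mathbf e_j$; see~\eqref{Omega} for the formula.

\begin{theorem}[Main Theorem]\label{main}
As $\lambda\to\infty$,
\begin{align}
W_{j,g}&=W_*\,\Bigl(\frac{\lambda^{3/2}}4\Bigr)^{g}\bigl(w_{j,g}+O(\lambda^{-1/4})\bigr),&
w_{j,g}&:=\int_{\Mb_{g,1}}\frac{\Omega^\nu_{g,1}\bigl(M(1)^\top\mathbf e_j\bigr)}{1-\psi_1}\,,& g&\geq1\,,\label{mainW}\\
F_g&=2\,\Bigl(\frac{\lambda^{3/2}}4\Bigr)^{g-1}\bigl(\F_g+O(\lambda^{-1/4})\bigr),&
\F_g&:=\int_{\Mb_{g,0}}\Omega^\nu_{g,0}\,,& g&\geq2\,.\label{mainF}
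\end{align}
\end{theorem}

\noindent This is proved in Section~\ref{s5}.

The limits have a geometric meaning. For $a=(a_1,\dots,a_n)\in\{0,\dots,L-1\}^n$ with $\sum a_i\equiv0$ mod~$L$, let $\Mb_{g;a}$ be the moduli
space of stable maps to $B\ZZ_L$ with monodromy $a_i$ at the $i$th marking, normalized to have degree $L^{2g-1}$ over $\Mb_{g,n}$.
For other $a$ it is empty. Let $\pi$ be the universal curve, $\mathcal L$ the universal $L$-torsion line bundle and $\mathbb E$ the Hodge bundle. Put
\[
\Lambda:=c(\mathbb E^\vee)^2\;c\bigl(R\pi_*(\mathcal L\oplus\mathcal L^{-1})\bigr)\,.
\]
Up to sign, this is the integrand of the equivariant Gromov--Witten theory of $[\CC^2/\ZZ_L]\times\CC^2$ with weights $(-1,-1,1,1)$.

\begin{theorem}\label{hodge}
Introduce the following affine functions of $\nu$, which vanish at the orbifold point:
\beq\label{tau}
\tau_a:=-\frac{\pi}{\sin(\pi a/L)}\sum_{j=1}^L\nu_j\,e^{-2\pi iaj/L}\,,\qquad 1\leq a\leq L-1\,.
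\eeq
The Taylor series of $\F_g$ at the orbifold point is
\beq\label{HH}
L^{2-2g}\sum_{n\geq0}\frac1{n!}\sum_{a_1,\dots,a_n=1}^{L-1}\tau_{a_1}\cdots\tau_{a_n}\int_{\Mb_{g;a}}\Lambda\,.
\eeq
At the orbifold point itself, $w_{j,g}=L^{1-2g}\int_{\Mb_{g;(0)}}\Lambda/(1-\psi_1)$. In particular, $\F_g$ and $w_{j,g}$ are rational there, for all $g$ and $L$.
\end{theorem}

\noindent Section~\ref{s6} contains the proof.

The reduction to a Wiener--Hopf problem at the edge of the spectrum goes back to~\cite{Za,Ou}. Integrals like~\eqref{m} occur in the mirror symmetry
of $A_n$ singularities~\cite{BCR}. Recognizing Hodge classes from a Givental operator made of Gamma functions is also a known device;
see e.g.~\cite{DLYZ,Ey}. What we add is the explicit factorization for all $L$ and $\nu$, the estimates that justify the passage to the edge,
and the identification of the Wiener--Hopf factor with an $R$-matrix.

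Section~\ref{s2} recalls the definitions of $F_g$ and $W_{j,g}$, and Section~\ref{s3} solves the factorization problem.
The three theorems are proved in Sections~\ref{s4}--\ref{s6}. Examples are collected in Appendix~\ref{app}.

\section{Review on the equilibrium measure and the genus expansion}\label{s2}

\subsection{The equilibrium measure}
Write $\hat f(z)=\int e^{zx}f(x)\,dx$ and $\check f(x)=f(-x)$. Let $(\mathsf Tf)_j=f_{j-1}$ be the cyclic shift, and put $C=2-\mathsf T-\mathsf T^{-1}$.
The matrix $C$ is positive semidefinite, with kernel spanned by $\one=(1,\dots,1)^\top$. For a vector $f=(f_j)$ of compactly supported distributions set
\[
\U f:=-2\log|\cdot|*f+\K f\,,\qquad \K f:=-C\,(\log\mathsf H*f)\,.
\]
The {\it equilibrium measure} $\rho=(\rho_j)$ is the minimizer of
\[
\mathcal I[\rho]=\sum_j\int\Bigl(\frac12(\U\rho)_j+\frac{2x^2}{\lambda_j}\Bigr)\,d\rho_j
\]
among vectors of compactly supported probability measures with mean zero. By definition $W_{j,0}=\hat\rho_j(1)$. We call $\rho$ {\it regular} if
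$\rho_j$ is $\sqrt{b_j^2-x^2}$ times a smooth positive function on $\Delta_j=[-b_j,b_j]$, and if
$(\U\rho)_j+2x^2/\lambda_j$ is constant on $\Delta_j$ and strictly larger outside.

Call $f$ {\it neutral} if $\int f_j=\int xf_j=0$ for all~$j$. Define
\beq\label{S}
S(z):=1-\frac{C}{4\sin^2\pi z}\,,\qquad E(h,f):=\int_\RR\hat h(-it)^\top S(it)\,\hat f(it)\,\frac{dt}{|t|}\,.
\eeq
Since
\[
\log\mathsf H(x)=\int_0^\infty\frac{2-2\cos xt-x^2t^2}{4\sinh^2\pi t}\,\frac{dt}t\,,
\]
we have $\int h\cdot\U f=E(h,f)$ for every neutral test function $h$, provided that $C\hat f(0)=0$. When $f$ is not compactly supported, we use this
identity to define $\U f$ modulo affine functions. Note that $S(it)\geq1$, so $E$ is positive definite. If $\rho$ satisfies the regularity conditions and $\rho'$ is
a competitor, then $\mathcal I[\rho']-\mathcal I[\rho]\geq\frac12E(\rho'-\rho,\rho'-\rho)$. Hence such a $\rho$ is the unique minimizer.

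\subsection{Graph sums}
Let $\mathcal A$ be a finite set. Let $t_\alpha(\psi)$ and $V_{\alpha\beta}(\psi,\psi')=V_{\beta\alpha}(\psi',\psi)$, $\alpha,\beta\in\mathcal A$, be power series with $t_\alpha(0)\neq0$.
Denote by $\G_{g,n}[t,V](\alpha_1,\dots,\alpha_n)\in H^*(\Mb_{g,n})$ the following sum over stable graphs with vertices colored by~$\mathcal A$,
each weighted by $1/|{\rm Aut}|$ and pushed forward by the gluing map. The $i$th leg is attached to a vertex of color $\alpha_i$. An edge carries $V_{\alpha\beta}(\psi,\psi')$.
A vertex of genus $g'$, valence $n'$ and color $\alpha$ carries
\[
t_\alpha(0)^{2-2g'-n'}\sum_{k\geq0}\frac1{k!}\,(\pi_k)_*\prod_{i=n'+1}^{n'+k}\psi_i\Bigl(1-\frac{t_\alpha(\psi_i)}{t_\alpha(0)}\Bigr),
\]
where $\pi_k$ forgets the last $k$ points. For given $g,n$, only finitely many coefficients of $t$ and $V$ occur. Multiplying $t$ by a constant $s$
multiplies $\G_{g,n}$ by $s^{2-2g-n}$.

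With $\mathcal A=\{1,\dots,L\}$, the CohFT of the Main Theorem is given by (cf.~\cite{Gi,PPZ})
\beq\label{Omega}
\Omega^\nu_{g,n}(y_1,\dots,y_n)=\sum_{\alpha_1,\dots,\alpha_n}\G_{g,n}[t^\nu,V^\nu](\alpha_1,\dots,\alpha_n)\prod_i\bigl(R^{-1}(\psi_i)\,y_i\bigr)_{\alpha_i}\,,
\eeq
where
\[
t^\nu(\psi)=R^{-1}(\psi)\,\gamma\,,\qquad V^\nu(\psi,\psi')=\frac{1-R^{-1}(\psi)R^{-1}(\psi')^\top}{\psi+\psi'}\,.
\]

\subsection{The genus expansion}
The integral~\eqref{Z} is a repulsive particle system with several species, the trace constraints being limits of quadratic two-body interactions.
The genus expansion of such a system around a regular equilibrium measure is computed by the topological recursion~\cite[Section~3]{BEO}.
The recursion is in turn solved by a graph sum~\cite{DOSS,Ey}. We state the outcome, and take it as the definition of $F_g$ for $g\geq2$ and of $W_{j,g}$ for $g\geq1$.
(Other normalizations of $Z$ change $F_g$ by a constant, which does not affect~\eqref{mainF}.)

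Let $\mathcal A$ be the set of the $2L$ endpoints of the intervals $\Delta_j$. Let $y$ be the distance from $\alpha\in\mathcal A$, measured into the interval.
Suppose that near $\alpha$ the corresponding component of $f$ is the finite part of a half-integer power of $y$ times a smooth function,
with expansion $\sum_{s\in\ZZ+1/2}f_s\,y^{s-1}/\Gamma(s)$. We then put
\[
[f]_\alpha:=\sqrt{2\pi}\,\sum_sf_s\,z^{-s}\,.
\]
For $\alpha\in\mathcal A$ and $k\geq0$, let $\xi_{\alpha,k}$ be the neutral vector distribution with the following properties. Its $j$th component is supported in $\Delta_j$ and smooth inside,
$(\U\xi_{\alpha,k})_j$ is affine inside~$\Delta_j$, and $[\xi_{\alpha,k}]_\beta=\delta_{\alpha\beta}z^{k+1/2}+O(z^{-1/2})$ for all~$\beta$.
These distributions are the jumps across the cuts of the Taylor coefficients at $\alpha$ of the planar two-point function. Define $t$ and $V$ by
\beq\label{tV}
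[\rho]_\alpha=z^{-3/2}\,t_\alpha(-1/z)\,,\qquad
\sum_{k\geq0}[\xi_{\alpha,k}]_\beta\,\psi^k=z^{1/2}\Bigl(\frac{\delta_{\alpha\beta}}{1-z\psi}+\frac1z\,V_{\beta\alpha}(-1/z,\psi)\Bigr).
\eeq
Then
\beq\label{rules}
F_g=\int_{\Mb_{g,0}}\G_{g,0}[t,V]\,,\qquad
W_{j,g}=\sum_{\alpha,k}\bigl(\hat\xi_{\alpha,k}(1)\bigr)_j\int_{\Mb_{g,1}}\G_{g,1}[t,V](\alpha)\,\psi_1^k\,.
\eeq

\section{Factorization of the symbol}\label{s3}

Let $X_j$ be the branch of $-\log P$ which is real on $(\theta_{j-1},\theta_j)$, continued to the upper and lower half-planes. Define
\[
I_j(z):=\frac1i\int_{\phi_j+i\RR}e^{zX_j}\,d\phi\quad(\re z>0)\,,\qquad
J_j(z):=\int_{\theta_{j-1}}^{\theta_j}e^{zX_j}\,d\phi\quad(\re z<\tfrac12)\,.
\]
Then $m=2L\,\Gamma(2z)\Gamma(z)^{-2}I$. Its counterpart in the left half-plane is
\[
n(z):=\frac L\pi\,\frac{\Gamma(1-z)^2}{\Gamma(1-2z)}\,J(z)\,.
\]

\begin{lemma}\label{kappa}
There are functions $\kappa_j^-$ on $(-\infty,u_j]$ and $\kappa_j^+$ on $[u_j,\infty)$, extended by zero, such that $m_j$ and $n_j$ are the Laplace transforms of
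the signed measures
\[
\mathsf m_j:=-(\kappa^-_j)'\,,\qquad \mathsf n_j:=(\kappa_j^+)'\,.
\]
The functions $\kappa_j^\pm(u_j\pm y)$ are positive, and smooth in $(y,\nu)$ for $y\geq0$. As $y\to\infty$ they converge exponentially, with all derivatives, to
positive constants. Moreover, $\kappa_j^-(u_j)=\gamma_j$.
\end{lemma}

\begin{proof}
In the upper half-plane, $X_j'=-2\sum_k\cot(\phi-\theta_k)$ has positive imaginary part. So for each $s>0$ the function $\im X_j$ has exactly one zero on the line $\im\phi=s$.
These zeros form the steepest descent path from~$\phi_j$. Along it $x=X_j$ satisfies $ds/dx=\im(1/X_j')<0$. Moving the contour to this path and its conjugate gives
\[
I_j=\hat p_j^-\,,\qquad p_j^-(x):=-2\,\frac{ds}{dx}>0\quad\text{for } x<X_j(\phi_j)\,.
\]
Likewise $J_j=\hat p_j^+$, where $p_j^+>0$ is the density of the image of $d\phi$ under $X_j$, supported on $x>X_j(\phi_j)$.
At distance $y$ from $X_j(\phi_j)$, both functions are $y^{-1/2}$ times an analytic function with value $(2/X_j''(\phi_j))^{1/2}=\gamma_j/L$ at $y=0$.
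Near $-\infty$, $p_j^-$ is a convergent series in $e^{x/L}$ with constant term $1/L$. Near $+\infty$, $p_j^+$ is a convergent series in $e^{-x/2}$ without constant term.

Put $a^-(x)=\pi^{-1}(4e^{-x}-1)^{-1/2}$ for $x<\log4$, and $a^+(x)=\pi^{-1}(1-4e^{-x})^{-1/2}$ for $x>\log4$. Euler's beta integral gives
\[
z\,\hat a^-(z)=\frac{2\,\Gamma(2z)}{\Gamma(z)^2}\,,\qquad -z\,\hat a^+(z)=\frac{\Gamma(1-z)^2}{\pi\,\Gamma(1-2z)}\,.
\]
Take $\kappa_j^\pm=L\,a^\pm*p_j^\pm$. Smoothness and the value at the endpoint follow from the identity
\[
(y^{-1/2}G_1)*(y^{-1/2}G_2)=\int_0^1\frac{G_1(ys)\,G_2(y-ys)}{\sqrt{s(1-s)}}\,ds\,.
\]
In each convolution one factor decays exponentially and the other converges exponentially to a positive constant. This gives the behavior at infinity.
\end{proof}

In particular, $m$ and $n$ are holomorphic in a strip around the imaginary axis.

\begin{lemma}\label{conn}
We have $S(z)\,m(z)=n(z)$. Furthermore,
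\beq\label{atzero}
n_j(0)=L\nu_j\,,\qquad \sum_jn_j'(0)=0\,,\qquad m(z)=\one+O(z^2)\,.
\eeq
\end{lemma}

\begin{proof}
Let $0<\re z<1/2$ and $A_j^\pm=\int_{\theta_j}^{\theta_j\pm i\infty}e^{zX_j}d\phi$. We have $X_{j+1}=X_j\mp2\pi i$ for $\pm\im\phi>0$.
Cauchy's theorem in the two halves of the strip $\theta_{j-1}<\re\phi<\theta_j$ therefore yields
\[
iI=A^+-A^-\,,\qquad J=\bigl(e^{\mp2\pi iz}\,\mathsf T-1\bigr)A^\pm\,.
\]
Apply $\mathsf T^{-1}(e^{2\pi iz}\mathsf T-1)(e^{-2\pi iz}\mathsf T-1)=4\sin^2\pi z-C$ to the first identity. The result is
$(4\sin^2\pi z-C)\,I=2\sin(2\pi z)\,J$, that is, $SI=\cot(\pi z)\,J$. By the reflection formula for $\Gamma$, this is $Sm=n$.

The first identity of~\eqref{atzero} is clear. The second follows from $\int_0^\pi\log P\,d\phi=0$. Finally, $S(z)^{-1}$ is the orthogonal projection onto $\CC\one$
up to $O(z^2)$, and this gives the third.
\end{proof}

\begin{prop}\label{WH}
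The matrix with columns $\one,\p_1u,\dots,\p_{L-1}u$ is invertible, and $M$ is well defined. It has the following properties.
\begin{itemize}
\item[(a)] $M=\hat{\mathsf M}$, where each entry in the $j$th row of $\mathsf M$ is an atom at $u_j$ plus a smooth density on $(-\infty,u_j]$ that decays exponentially with all derivatives.
The expansion~\eqref{R} holds in $\re z\geq0$.
\item[(b)] $m=M\gamma$ and $CM(0)=0$.
\item[(c)] In $\re z\leq0$, the function $e^{-zU}S(z)M(z)$ is holomorphic except for at most a simple pole at $0$, and is bounded at infinity.
\item[(d)] $M(-z)^\top S(z)\,M(z)=1$, and $R(\psi)R(-\psi)^\top=1$.
\end{itemize}
\end{prop}

\begin{proof}
We have $\p_ku_j=2\cot(\phi_j-\theta_k)$. A linear relation among the columns gives a function $\delta_0+2\sum_{k=1}^{L-1}\delta_k\cot(\phi-\theta_k)$
vanishing at $\phi_1,\dots,\phi_L$. It is a rational function of $e^{2i\phi}$ of degree less than $L$, so it is zero and the relation is trivial.

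The $j$th row of $M^\circ$ is the Laplace transform of $(\mathsf m_j,\p_1\kappa_j^-,\dots,\p_{L-1}\kappa_j^-)$. The atoms of these measures have the masses
$\gamma_j\,(1,\p_1u_j,\dots,\p_{L-1}u_j)$. Hence $M^\circ_\infty$ is invertible, with first column~$\gamma$. Now (a) follows from Lemma~\ref{kappa} and integration by parts, and
(b) follows from~\eqref{atzero}. The columns of $SM^\circ$ are $n$ and $z^{-1}\p_kn$, so Lemma~\ref{kappa} also gives~(c).

By (a) and (c), $M(-z)^\top S(z)M(z)$ is holomorphic for $\re z\leq0$, $z\neq0$, and bounded at infinity. The same holds for $\re z\geq0$ by transposition, and
$z=0$ is a removable singularity by~(b). So this function is constant. Let $z\to i\infty$, where $S-1$ is exponentially small. Then the constant equals $R(-1/z)R(1/z)^\top$, whose leading term is~$1$.
\end{proof}

\section{The planar limit}\label{s4}

In this section we build the equilibrium measure as a small correction of an explicit density.

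\subsection{A linear problem}
Let $\mu$ be large, and put $b_j=\mu+u_j$ and $\Delta_j=[-b_j,b_j]$. Let $\B$ be the space of real neutral vectors $v$ with $v_j\in H^{-1/2}(\RR)$ supported in $\Delta_j$.
It is a Hilbert space for the norm $\|v\|=E(v,v)^{1/2}$, and $\|v\|_{H^{-1/2}}=O(\|v\|)$ uniformly in~$\mu$. Dilation and mollification show that neutral test functions
supported inside the intervals are dense in $\B$. Consequently, if $v\in\B$ and each $(\U v)_j$ is affine inside $\Delta_j$, then $v=0$.

We say that a smooth vector function $r$ on $\RR$ has {\it size $\e$} if
\[
\int h\cdot r=O(\e\,\|h\|)\quad(h\in\B)\,,\qquad \sup_\RR|r^{(k)}|=O(\e)\quad\text{for each } k\geq2\,.
\]

\begin{lemma}\label{linear}
If $r$ has size $\e$, there is a unique $v\in\B$ such that each $(\U v+r)_j$ is affine inside~$\Delta_j$. Uniformly in $\mu$, it satisfies:
\begin{itemize}
\item[(a)] With $y=b_j-|x|$, the function $v_j$ and each of its derivatives are $O(\e)$ on $y\geq1$. At both endpoints $\sqrt y\,v_j=O(\e)$ in $C^\infty[0,1]$.
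\item[(b)] For all $y>0$ we have $(\U v)_j'(b_j+y)=Ay^{-1/2}+B+O(\e\sqrt y)$, with $A,B$ independent of~$y$.
\end{itemize}
\end{lemma}

\begin{proof}
The Riesz representation theorem gives $v$, with $\|v\|=O(\e)$. The Fourier transform of $(\K v)''$ is a constant multiple of $|t|\,C\hat v(it)/\sinh^2\pi t$.
Comparing with~\eqref{S}, we see that $(\K v)''=O(\e)$ in every $H^k(\RR)$. Let $\cH v(x)={\rm p.v.}\int v(x')\,dx'/(x-x')$. Inside $\Delta_j$ we have
$2(\cH v_j)'=(\K v+r)_j''$, which is $O(\e)$ with all derivatives. Also $\cH v_j=O(\e)$ in $H^{-1/2}$. Testing against bumps of unit width, we conclude that $\cH v_j$ itself is $O(\e)$ inside $\Delta_j$.

Take a translate $\eta$ of a fixed cutoff function, either supported inside $\Delta_j$ or equal to $1$ within distance $1$ of an endpoint.
Then $\eta v_j$ is supported in an interval $\Delta\subset\Delta_j$ of fixed length. The commutator $[\cH,\eta]$ has kernel $(\eta(x')-\eta(x))/(x-x')$. This kernel and each of its $x$-derivatives
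are bounded in $H^1(dx')$, so $[\cH,\eta]v_j=O(\e)$ with all derivatives. Hence $\cH(\eta v_j)=O(\e)$ in $C^\infty(\Delta)$. Also $\int\eta v_j=O(\e)$.

Rescale $\Delta$ to $[-1,1]$. In terms of Chebyshev polynomials, $\cH$ maps $T_k/\sqrt{1-x^2}$ to $-\pi U_{k-1}$ on $(-1,1)$ and to $\pi(x-\sqrt{x^2-1})^k/\sqrt{x^2-1}$ on $x>1$.
An element of $H^{-1/2}$ supported in $[-1,1]$ is determined by its mass and its Hilbert transform on $(-1,1)$, by positivity of the logarithmic energy.
Therefore $\eta v_j=\sum_ka_kT_k/\sqrt{1-x^2}$ with $a_k=O(\e\,(1+k)^{-\infty})$. This proves~(a).

The same expansion shows that $\cH v_j(b_j+y)=A_0y^{-1/2}+B_0+O(\e\sqrt y)$ for $y\leq1$, with $A_0,B_0=O(\e)$. This remains true for $y\geq1$, where $\cH v_j=O(\|v\|_{H^{-1}})$.
Since $(\K v)''=O(\e)$ in $L^2$, the increment of $(\K v)_j'$ over $[b_j,b_j+y]$ is $O(\e\sqrt y)$. This proves~(b).
\end{proof}

We shall need to remove exponentially small tails. Suppose that $\varphi$ and its derivatives are $O(e^{-c|x|})$ on $x\leq-3\mu/4$. Multiply $\varphi$ by a fixed smooth function of $x/\mu$ which is $1$ on
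$x\geq-3\mu/4$ and $0$ on $x\leq-7\mu/8$. Then add multiples of two fixed bump functions near $0$ to restore $\int\varphi_j$ and $\int x\varphi_j$. Denote the result by $\varphi^\sharp$.
The difference $\varphi^\sharp-\varphi$ is a neutral Schwartz function, exponentially small in~$\mu$. So $\U(\varphi^\sharp-\varphi)$ has exponentially small size.

\subsection{An approximate solution}
Fix a smooth $\chi\geq0$ with $\chi+\check\chi=1$ and $\chi=1$ on $[1/2,\infty)$. Put
\[
\sigma(x):=\frac2\pi\,\chi(x/\mu)\sqrt{(\mu^2-x^2)_+}\,,\qquad \varphi_j:=(\mathsf m_j*\sigma)^\sharp\,,\qquad f_j:=\varphi_j+\check\varphi_j\,.
\]
Then $f_j$ is even, is supported in $\Delta_j$, and has mass $\mu^2$. Let $q(x)=4\int_\mu^x\sqrt{s^2-\mu^2}\,ds$ for $x>\mu$, and $q=0$ otherwise.
Let $Q_j$ be the sum of $\mathsf n_j*q$ and its reflection. It vanishes on~$\Delta_j$. Lemma~\ref{kappa} gives
\begin{align}
f_j(b_j-y)&=\frac2\pi\int_0^y\kappa_j^-(u_j-y+s)\,\frac{\mu-s}{\sqrt{s(2\mu-s)}}\,ds\,,&&0<y<\mu/10\,,\label{fedge}\\
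Q_j'(b_j+y)&=4\int_0^y\kappa_j^+(u_j+y-s)\,\frac{\mu+s}{\sqrt{s(2\mu+s)}}\,ds\,,&&y>0\,.\label{Qedge}
\end{align}

\begin{lemma}\label{approx}
We have $(\U f)_j+2L\nu_jx^2=Q_j+r_j$, where $r$ is even. The functions $r$, $\p_\mu r$ and $\p_kr$ have size~$1$, and their second derivatives are $O(1/\mu)$ on $\RR$.
Moreover, for some $c>0$,
\beq\label{lower}
f_j(x)\geq c\sqrt\mu\,\min\Bigl(1,\sqrt{b_j-|x|}\Bigr)\quad(x\in\Delta_j)\,,\qquad Q_j'(b_j+y)\geq c\sqrt{y(2\mu+y)}\quad(y>0)\,.
\eeq
\end{lemma}

\begin{proof}
The semicircle density $\sigma+\check\sigma$ satisfies $-2\log|\cdot|*(\sigma+\check\sigma)=-2x^2+q+\check q$ up to a constant. It follows that
$-2\log|\cdot|*\sigma=q+\mu^2G(x/\mu)$ up to a constant. Here $G$ is smooth and independent of $\mu$, $G+\check G=-2x^2$, and $G^{(k)}=O((1+|x|)^{2-k})$.
Because $Sm=n$, we have modulo affine functions
\[
\U(\mathsf m*\sigma)=\mathsf n*q+\mu^2\,\mathsf n*G(\cdot/\mu)=\mathsf n*q+n(0)\,\mu^2G(x/\mu)-n'(0)\,\mu\,G'(x/\mu)+\widetilde G(x/\mu)\,.
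\]
The Taylor remainder $\widetilde G$ is bounded with all derivatives, uniformly in $\mu$. Add the reflected identity and use $n_j(0)=L\nu_j$. Up to a constant and a term of exponentially small size,
$r$ is then the sum of the last two terms and their reflections. The bounds on derivatives of order at least two follow.

To bound $\int h\cdot r$, we may multiply these terms by a fixed compactly supported function of $x/\mu$ equal to $1$ on $[-2,2]$. The Cauchy--Schwarz inequality gives
\[
\Bigl|\int h\cdot r\Bigr|^2\leq\|h\|^2\int\hat r(-it)^\top S(it)^{-1}\hat r(it)\,|t|\,dt\,.
\]
For the terms with $\widetilde G$ we use $S^{-1}\leq1$. For the terms with $\mu G'$ we use that $n'(0)\perp\one$ by~\eqref{atzero}, and that $S(it)^{-1}=O(t^2)$ on $\one^\perp$. In both cases the integral is $O(1)$ by scaling.
Differentiating in $\mu$ or $\theta_k$ produces terms of the same two kinds.

The functions $\sigma$ and $\check\sigma$ are H\"older continuous of exponent $1/2$ with constant $O(\sqrt\mu)$. The measure $\mathsf m_j$ has mass~$1$ and exponential tails. Hence $f_j=\sigma+\check\sigma+O(\sqrt\mu)$.
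So $f_j\geq\sqrt\mu$ on $|x|\leq\mu-y_0$, for a sufficiently large constant $y_0$. On the rest of $\Delta_j$, the first inequality of~\eqref{lower} follows from~\eqref{fedge}. The second follows from~\eqref{Qedge}.
\end{proof}

\subsection{Proof of Theorem~\ref{planar}}
Denote the prescribed parameters by $\lambda$, $\nu^*$ and $\theta^*$. For $\delta$ in a small fixed closed ball of $\RR^L$, define trial parameters and a derivation by
\[
\mu^2+2\mu\,\delta_0=\lambda\,,\qquad\theta_k=\theta_k^*-\delta_k\quad(1\leq k<L)\,,\qquad D:=\delta_0\,\p_\mu+\sum_{k=1}^{L-1}\delta_k\,\p_k\,.
\]
Then $(1+D)\mu^2=\lambda$ and $(1+D)\nu=\nu^*$. Let $v$ be the solution in Lemma~\ref{linear} for the function $(1+D)r$, and put
\[
\varrho:=(1+D)f+v\,.
\]
Each $\varrho_j$ is even and has mass $\lambda$, and
\beq\label{EL}
(\U\varrho)_j+2L\nu_j^*x^2=Q_j+DQ_j+\bigl((1+D)r+\U v\bigr)_j\,.
\eeq
Inside $\Delta_j$ this function is affine and even, hence constant.

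We now choose $\delta$. By~\eqref{fedge}, $f_j(b_j-y)=\sqrt{\mu y}\;Y_j(y)$ for $0\leq y\leq1$, where $Y_j>0$ is smooth in $(y,1/\mu,\theta)$. So the coefficient of $y^{-1/2}$ in $\varrho_j(b_j-y)$ is
\beq\label{coef}
\frac12\sqrt\mu\;Y_j(0)\Bigl(\delta_0+\sum_k\delta_k\,\p_ku_j\Bigr)+\lim_{y\to0}\sqrt y\,v_j(b_j-y)\,.
\eeq
The last term is $O(1)$. It is continuous in $\delta$, because the bounds of Lemma~\ref{linear}(a) make the family of solutions precompact, and limit points are identified by uniqueness.
By the first assertion of Proposition~\ref{WH}, the vanishing of~\eqref{coef} for all $j$ is an equation $\delta=\Theta(\delta)$, with $\Theta$ continuous and $O(\mu^{-1/2})$.
Brouwer's theorem provides a solution. It satisfies $\delta=O(\mu^{-1/2})$, so that
\beq\label{close}
\mu=\sqrt\lambda+O(\lambda^{-1/4})\,,\qquad\nu=\nu^*+O(\lambda^{-1/4})\,.
\eeq

On $b_j-|x|\geq1$, the derivatives $\p_\mu f_j$ and $\p_kf_j$ are $O(\sqrt\mu)$. Indeed, up to reflection and exponentially small terms, they are convolutions of measures as in Proposition~\ref{WH}(a) with $\p_\mu\sigma$ or $\sigma'$,
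and the latter functions are $O(\sqrt{\mu/(\mu-x)})$. Combining this with Lemma~\ref{linear}(a) and the vanishing of~\eqref{coef}, we obtain for $y=b_j-|x|$
\beq\label{diff}
\varrho_j-f_j=O(1)\ \text{ on } y\geq1\,,\qquad (\varrho_j-f_j)/\sqrt y=O(1)\ \text{ in } C^\infty[0,1]\,.
\eeq
In view of~\eqref{lower}, for large $\mu$ the density $\varrho_j$ is $\sqrt{b_j^2-x^2}$ times a smooth positive function.

Next consider the derivative of~\eqref{EL} at $x=b_j+y$, $y>0$. By~\eqref{Qedge}, Lemma~\ref{approx} and Lemma~\ref{linear}(b), it equals
\[
Q_j'(b_j+y)+Ay^{-1/2}+B+O\bigl(\sqrt y+\mu^{-1/2}y\bigr)
\]
with $A,B$ independent of $y$. As $\varrho$ is H\"older continuous, this derivative is continuous on $\RR$. It vanishes on $\Delta_j$, so $A=B=0$. By~\eqref{lower} it is therefore positive for all $y>0$, once $\mu$ is large.
Thus $\rho=\varrho/\lambda$ satisfies the regularity conditions, and it is the unique equilibrium measure.

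By~\eqref{diff} we have
\[
\hat\varrho_j(1)=m_j(1)\,\hat\sigma(1)+O(e^\mu)=\sqrt{2\mu/\pi}\;e^\mu\bigl(m_j(1)+O(\mu^{-1/2})\bigr)\,.
\]
Together with~\eqref{close}, this gives the asymptotics of $W_{j,0}$. Finally, integrate $\phi/P(\phi)$ around the strip $\phi_j<\re\phi<\phi_j+\pi$. Since $P$ has period $\pi$, we get
$w_j=4L\sum_{k=j}^{j+L-1}{\rm Res}_{\theta_k}\,\phi/P(\phi)$, which is the second expression in~\eqref{wj}. \qed

\section{Proof of the Main Theorem}\label{s5}

We keep the trial parameters $\mu,\nu$ found in Section~\ref{s4}, so that $b_j=\mu+u_j$ holds exactly. By~\eqref{close}, they can be replaced by $\sqrt\lambda,\nu^*$ at the end.
Label the right endpoints by $1,\dots,L$.

\begin{lemma}\label{singular}
Let $p\in\RR^L[z]$. There is a neutral distribution $\xi$ such that $\xi_j$ is supported in $\Delta_j$ and smooth inside, $(\U\xi)_j$ is affine inside $\Delta_j$, and
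\begin{align*}
&[\xi]_j=z^{1/2}\bigl(R(1/z)^\top p(z)\bigr)_j+\cdots\,,\qquad [\xi]_\beta=0+\cdots\quad\text{for left endpoints }\beta\,,\\
&\hat\xi(1)=\frac{e^\mu}{\sqrt{2\pi}}\bigl(M(1)p(1)+O(\mu^{-1/2})\bigr)\,,\qquad\hat\xi(-1)=O(\mu^{-1/2}e^\mu)\,.
\end{align*}
The dots denote series in $z^{-1/2},z^{-3/2},\dots$, each of whose coefficients is $O(\mu^{-1/2})$.
\end{lemma}

\begin{proof}
We first solve the problem on half-lines. Let
\beq\label{xiinf}
\xi^\infty:=\frac{\sqrt2}\pi\;\mathsf M*p(-\p_x)\,\p_x^2\,(\mu-x)_+^{1/2}\,,\qquad\text{so that}\qquad\hat\xi^\infty(z)=e^{\mu z}\sqrt{\frac z{2\pi}}\,M(z)\,p(z)\,.
\eeq
Its $j$th component is supported in $(-\infty,b_j]$. By Watson's lemma and~\eqref{R}, we have $[\xi^\infty]_j=z^{1/2}(R(1/z)^\top p(z))_j$.
Let $h$ be a neutral test function with $h_j$ supported in $(-\infty,b_j)$. For $z=it$ we have $|t|=z^{1/2}(-z)^{1/2}$. So $E(h,\xi^\infty)$ is a constant multiple of
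\[
\int_{i\RR}\hat h(-z)^\top e^{\mu z}\,S(z)M(z)\,p(z)\,(-z)^{-1/2}\,dz\,.
\]
By Proposition~\ref{WH}(c), the integrand is holomorphic and rapidly decreasing in $\re z<0$, and it is bounded near~$0$. The integral therefore vanishes, which means that $(\U\xi^\infty)_j$ is affine on $(-\infty,b_j)$.

Now replace $(\mu-x)_+^{1/2}$ in~\eqref{xiinf} by $\chi(x/\mu)(\mu-x)_+^{1/2}$, apply the operation $\sharp$, and call the result~$\xi^\circ$. It is neutral, it vanishes on $x\leq-7\mu/8$, and it agrees with $\xi^\infty$ on $x\geq3\mu/4$.
Up to an exponentially small neutral Schwartz function, $\zeta:=\xi^\circ-\xi^\infty$ has the transform
\[
\mu^{-1/2}M(z)\,p(z)\,\hat G_0(\mu z)\,,\qquad G_0:=\frac{\sqrt2}\pi\,\p_x^2\bigl[(\chi(x)-1)(1-x)_+^{1/2}\bigr]\,.
\]
The function $G_0$ is smooth, has integral zero, and is a multiple of $(1-x)^{-3/2}$ near $-\infty$. Hence $\hat G_0(it)$ is $O(|t|^{1/2})$ at $0$ and decreases rapidly.
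Proposition~\ref{WH}(d) now gives $E(\zeta,\zeta)=O(1/\mu)$. For $k\geq2$, the Fourier transform of $(\U\zeta)^{(k)}$ has modulus $2\pi|t|^{k-1}|S\hat\zeta|$, and its $L^1$ norm is $O(\mu^{-3/2})$ by Proposition~\ref{WH}(c).
Thus $\U\zeta$ has size $\mu^{-1/2}$.

Let $v$ be the solution in Lemma~\ref{linear} for $r=\U\zeta$, and put $\xi=\xi^\circ+v$. Then $\U\xi=\U\xi^\infty+\U\zeta+\U v$ is affine inside the intervals. The stated estimates follow from~\eqref{xiinf} and Lemma~\ref{linear}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a right endpoint $\alpha$, apply Lemma~\ref{singular} to the polynomials $p_{\alpha,k}$ defined by
\[
\sum_{k\geq0}p_{\alpha,k}(z)\,\psi^k=\frac{R(-\psi)\,\mathbf e_\alpha}{1-z\psi}\,.
\]
From $R(-\psi)=R^{-1}(\psi)^\top$ we get
\[
\frac{R(1/z)^\top R(-\psi)}{1-z\psi}=\frac1{1-z\psi}+\frac1z\,V^\nu(-1/z,\psi)\,.
\]
So the resulting distribution has all the properties required of $\xi_{\alpha,k}$. These properties determine it, since the difference of two solutions lies in $\B$ and has affine potential.
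For left endpoints, the $\xi_{\alpha,k}$ are obtained by reflection.

Compare with~\eqref{tV}. Coefficientwise and up to $O(\mu^{-1/2})$, the matrix $V$ equals $V^\nu$ between two right endpoints and between two left endpoints, and it vanishes between opposite sides.
Next, \eqref{fedge}, \eqref{diff} and $m=M\gamma$ show that, on either side,
\[
t(\psi)=2\,\lambda^{-3/4}\bigl(t^\nu(\psi)+O(\mu^{-1/2})\bigr)\,.
\]
Finally, for a right endpoint $\alpha$,
\[
\sum_{k\geq0}\bigl(\hat\xi_{\alpha,k}(1)\bigr)_j\,\psi^k=\frac{e^\mu}{\sqrt{2\pi}}\Biggl(\frac{\bigl(R^{-1}(\psi)M(1)^\top\mathbf e_j\bigr)_\alpha}{1-\psi}+O(\mu^{-1/2})\Biggr),
\]
while for a left endpoint these coefficients are $O(\mu^{-1/2}e^\mu)$.

Substitute these estimates into the finite sums~\eqref{rules}, and extract the factor $(2\lambda^{-3/4})^{2-2g-n}$. Only graphs with all vertices on the same side survive in the limit.
For $F_g$ the two sides contribute equally, and~\eqref{Omega} gives~\eqref{mainF}. For $W_{j,g}$ only the right side contributes. Since $2\lambda^{-3/4}e^{\mu}/\sqrt{2\pi}=W_*(1+O(\lambda^{-1/4}))$, we obtain~\eqref{mainW}.
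\end{proof}

\section{Hurwitz--Hodge formula for the limit}\label{s6}

\begin{proof}[Proof of Theorem~\ref{hodge}]
Let $\one_a=\sum_je^{2\pi iaj/L}\mathbf e_j$ for $0\leq a<L$, so that $C\one_a=4\sin^2(\pi a/L)\,\one_a$. Define $\Phi(z)$ by
\[
\Phi(z)\,\one_a=\frac{\Gamma(z+\frac aL)\,\Gamma(z+1-\frac aL)}{\Gamma(z)\,\Gamma(z+1)}\;\one_a\,.
\]
The reflection formula gives $\Phi(-z)S(z)\Phi(z)=1$. Consider
\beq\label{Pi}
\Pi(z):=\Phi(z)^{-1}M(z)=\Phi(-z)\,S(z)M(z)\,.
\eeq
At the orbifold point $P=4\sin^2L\phi$, so that $u=0$ and $\gamma=\one$. Take any Taylor coefficient of $\Pi$ with respect to $\nu$ at this point. By Lemma~\ref{kappa}, the two expressions in~\eqref{Pi} show that it is holomorphic
away from~$0$ and of polynomial growth, in $\re z\geq0$ and in $\re z\leq0$ respectively. It is regular at $0$ because $CM(0)=0$. Hence it is a polynomial in $z$.

At the orbifold point $\Pi(z)\to1$ as $z\to\infty$, so there $M=\Phi$. Denote the $R$-matrix and the CohFT at this point by $R_0$ and $\Omega^0$. Stirling's formula gives
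\[
R_0^{-1}(\psi)\,\one_a=\exp\Bigl(-2\sum_{k\ {\rm odd}}\frac{B_{k+1}(a/L)-B_{k+1}(0)}{k(k+1)}\,\psi^k\Bigr)\one_a\,,
\]
where $B_k(\cdot)$ are the Bernoulli polynomials. On the other hand, the Grothendieck--Riemann--Roch formula for twisted curves~\cite{Ch,Ts} reads
\beq\label{GRR}
(k+1)!\;{\rm ch}_k(R\pi_*\mathcal L)=B_{k+1}(0)\,\kappa_k-\sum_iB_{k+1}\Bigl(\frac{a_i}L\Bigr)\psi_i^k
+\frac L2\sum_{a=0}^{L-1}B_{k+1}\Bigl(\frac aL\Bigr)(\iota_a)_*\frac{\psi^k-(-\psi')^k}{\psi+\psi'}\,,
\eeq
where $\iota_a$ is the boundary map for nodes with monodromy $a$ on the first branch. In the sum over $\mathcal L$ and $\mathcal L^{-1}$ the terms with even $k\geq2$ cancel, so
\[
\Lambda=\exp\Bigl(2\sum_{k\ {\rm odd}}(k-1)!\;{\rm ch}_k\bigl(R\pi_*\mathcal L-R\pi_*\mathcal O\bigr)\Bigr).
\]
Exponentiate~\eqref{GRR} and push forward to $\Mb_{g,n}$, as in~\cite{JPPZ}. The result is a sum over stable graphs decorated by monodromies, with the leg and edge factors of $R_0$ and with weight $L^{2g-1-h^1}$.
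Here $h^1$ is the number of loops of the graph. In the basis $\one_a$, formula~\eqref{Omega} is the same sum with weight $L^{1-h^1}$, since each vertex contributes $L$ and each edge $1/L$.
Therefore $\Omega^0_{g,n}(\one_{a_1},\dots,\one_{a_n})$ is $L^{2-2g}$ times the push-forward of $\Lambda$. The $\one_0$-component of $\Phi(1)^\top\mathbf e_j$ is $1/L$, and the other components do not contribute when $n=1$.
This proves the formula for $w_{j,g}$.

For formal $\tau\in\CC^L$, consider the shifted CohFT $\sum_k\frac1{k!}(\pi_k)_*\Omega^0_{g,n+k}(\,\cdot\,,\tau,\dots,\tau)$. We use the following facts from~\cite{Gi,Te}.
Let $\Psi$ be the orthogonal matrix that gives coordinates in its normalized idempotent frame, with $\Psi=1$ at $\tau=0$. Let $U$ be the diagonal matrix of its canonical coordinates, with $U=0$ at $\tau=0$.
In this frame the shifted CohFT is obtained from its topological part by an $R$-matrix $R_\tau$, and $\Psi^{-1}R_\tau(1/z)e^{zU}$ solves the quantum differential equation $dY=z\,d\tau*Y$.
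Let $\Sigma^\top$ be the solution with $\Sigma|_{\tau=0}=1$. Its Taylor coefficients in $\tau$ are polynomials in $z$, and
\[
e^{zU}R_\tau(1/z)^\top\Psi=R_0(1/z)^\top\Sigma(z)\,,\qquad \Sigma(0)=1\,,\qquad \Sigma(z)\one=\one+z\tau+O(z^2)\,.
\]

Choose $\tau$ so that the canonical coordinates are $u_j(\nu)$. Expanding~\eqref{Pi} at $z=\infty$ gives $e^{zU}R(1/z)^\top=R_0(1/z)^\top\Pi(z)$. Hence
\[
\bigl(R_\tau(1/z)^\top\bigr)^{-1}R(1/z)^\top=\Psi\,\Sigma(z)^{-1}\Pi(z)\,.
\]
The left side is $1+O(1/z)$, and the Taylor coefficients of the right side are polynomials in~$z$. So both sides equal $1$. Thus $R=R_\tau$, and
\[
\Sigma(z)\Psi^{-1}\gamma=\Pi(z)\gamma=\Phi(-z)\,n(z)=\one+z\sum_{a=1}^{L-1}\tau_a\one_a+O(z^2)\,,
\]
where the last equality follows from~\eqref{atzero} and~\eqref{tau}. The constant term shows that $\gamma=\Psi\one$ is the unit of the shifted CohFT. The linear term then shows that $\tau=\sum_a\tau_a\one_a$.
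So the Taylor expansion of $\Omega^\nu$ is the shift of $\Omega^0$ by this $\tau$, and~\eqref{HH} is the case $n=0$.
\end{proof}

\appendix
\section{Some examples}\label{app}

For $L=2$, formula~\eqref{wj} reads $w_1=(1-\pi\nu_2\cot\pi\nu_2)/\sin^2\pi\nu_2$, which is the result of~\cite{Za}. For $L=3$, with $s_k=\sin\pi\nu_k$, it reads
\[
w_j=\frac3{16}\sum_{k=1}^3\Bigl(\frac1{s_k^2\,s_{k+1}^2}+\frac{2\pi\nu_k\,\sin\pi(\nu_k-\nu_j)}{s_j^3\,s_k^3}\Bigr).
\]
This has the shape conjectured in~\cite[(3.66)]{Ou}, and the constant in the second term is the one required by the hierarchical limit~\cite[(3.28)]{Ou}.
For any $L$, letting $\nu_1,\dots,\nu_{L-2}\to0$ in~\eqref{wj} gives
\[
w_{L-1}-w_L\;\to\;\frac{\pi L(L-1)}{4^{L-1}}\,\frac{\sin2\pi\nu_{L-1}}{\sin^{2L}\pi\nu_{L-1}}\,,
\]
as conjectured in~\cite[(3.48)]{Ou}. Letting $\nu_L\to1$ gives $w_L\to\Gamma(L)\Gamma(L+1)/\Gamma(2L)$, as in~\cite[(3.26)]{Ou}.

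We turn to the orbifold point. Put $\ell_i=c_i(\mathbb E)$, and suppose that all monodromies at the markings are trivial. The component of trivial covers accounts for a fraction $L^{-2g}$ of the degree, and on it $\Lambda=1$.
On the other components, $\Lambda=1-2\ell_1$ for $g=1$, and
\[
\Lambda=(1+2\omega)(1-2\ell_1+4\ell_2-2\ell_1\ell_2)\,,\qquad\omega:={\rm ch}_1(R\pi_*\mathcal L)\,,
\]
for $g=2$. By~\eqref{GRR}, the average of $\omega$ over all covers is $\ell_1-\frac1{12}(1-L^{-2})\,\delta_{\rm irr}$. The standard values of Hodge integrals in genus one and two now give
\[
w_{j,1}=\frac1{24}-\frac{1-L^{-2}}{12}\,,\qquad
w_{j,2}=\frac1{1152}+\frac{1-L^{-2}}{288}-\frac{1-L^{-4}}{360}\,,\qquad
\F_2=\frac{L^4-1}{960\,L^3}\,.
\]
The first and third values agree with~\cite[(1.5), (1.8)]{BK}, where the free energy is $-\log Z$. For $L=2$ and $X=\lambda^{3/2}/N^2$, dividing by the $\mathcal N=4$ factor $e^{X/96}$ gives
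\[
e^{-X/96}\Bigl(1+\sum_{g\geq1}w_{j,g}\,(X/4)^g\Bigr)=1-\frac X{64}+\frac{X^2}{6144}+\cdots,
\]
in agreement with~\cite[(1.16)]{BKT}.

\end{document}
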